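# Equivariant cohomology and zero schemes: a short proof via the Cartan model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a principally paired group act on a smooth projective variety. Rychlewicz proved that if the zero scheme of the action over the Kostant section has the expected dimension, then its ring of functions is the equivariant cohomology ring and its structure sheaf has no higher cohomology. We give a short proof that treats all principally paired groups at once. Both sides are computed by complexes of differential forms with polynomial coefficients, and the isomorphism is obtained by restricting the coefficients to the Kostant section.

## 1. Introduction

### Setting

We work over $\mathbb C$, and cohomology has complex coefficients. Let $G$ be a connected linear algebraic group whose maximal tori have dimension $r$. Let $B_2\subset \mathrm{SL}_2$ be the upper triangular subgroup. A nontrivial homomorphism $\phi:B_2\to G$ gives elements $e,h\in\mathfrak g$ with $[h,e]=2e$, and a cocharacter $\tau(t)=\phi(\operatorname{diag}(t,t^{-1}))$. We assume that $G$ is *principally paired* by $\phi$, meaning that $\dim\ker(\operatorname{ad}e)=r$. Reductive groups and their parabolic subgroups are examples.

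The Kostant section is defined as follows [HR]. Choose a Levi decomposition $G=N\rtimes L$ with $\tau(\mathbb C^\times)\subset L$, and write $e=e_{\mathfrak n}+e_{\mathfrak l}$. Complete $e_{\mathfrak l}$ to an $\mathfrak{sl}_2$-triple $(e_{\mathfrak l},h_{\mathfrak l},f_{\mathfrak l})$ in $\mathfrak l$ with $[h,f_{\mathfrak l}]=-2f_{\mathfrak l}$. Then
$$S=e+C_{\mathfrak l}(f_{\mathfrak l}),$$
where $C_{\mathfrak l}$ denotes the centraliser in $\mathfrak l$.

Let $G$ act on a smooth projective variety $X$ of dimension $n$. Each $v\in\mathfrak g$ gives a holomorphic vector field $V_v$ on $X$. For an affine subspace $W\subset\mathfrak g$, let $Z_W\subset W\times X$ be the zero scheme of the section $(v,x)\mapsto V_v(x)$ of $\operatorname{pr}_X^*T_X$. Put $Z=Z_S$.

The group $G$ acts diagonally on $Z_{\mathfrak g}$, and $\mathbb C^\times$ acts on $Z$ by
$$t\cdot(v,x)=\bigl(t^{-2}\operatorname{Ad}_{\tau(t)}v,\ \tau(t)x\bigr).$$
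This grades $\mathbb C[Z]=H^0(Z,\mathcal O_Z)$: a function has degree $d$ if pullback by $t^{-1}$ multiplies it by $t^d$.

**Theorem** (Rychlewicz [R, Theorem 2.7]). *Suppose that $\dim Z=\dim S$. Then $H^i(Z,\mathcal O_Z)=0$ for $i>0$, and there is an isomorphism*
$$\rho:H^*_G(X)\xrightarrow{\ \sim\ }\mathbb C[Z]$$
*of graded algebras over $H_G^*(\mathrm{pt})\cong\mathbb C[S]$, natural in $X$ and in $G$.*

In [R], naturality in $G$ is asserted for homomorphisms preserving the chosen $\mathfrak{sl}_2$-pairs. We prove a form valid for all homomorphisms, formula (5) below.

### Earlier work

The subject goes back to Carrell and Lieberman [CL]. When $V_e$ has a single zero, the theorem is due to Brion and Carrell [BC] for $G=B_2$, and to Hausel and Rychlewicz [HR] for all principally paired $G$. The general statement, which covers smooth projective spherical varieties, is the principal result of [R]. That paper also has separate results on singular varieties and on K-theory, which are not treated here.

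To my knowledge, Rychlewicz's is the only previous proof of the general statement. It has five stages, the first four for solvable groups.

1. Compare Poincaré series, using the Koszul resolution and equivariant formality.
2. Define $\rho(c)$ on closed points, using a normal form for elements of $S$ and a choice of torus-fixed points.
3. Show that $\rho(c)$ is well defined and regular, using the result of [HR] that Chern classes of linearised bundles generate equivariant cohomology.
4. Prove injectivity by localisation, and deduce from stage 1 that $\mathbb C[Z]$ is reduced and $\rho$ is onto.
5. Descend from a Borel subgroup to $G$, by conjugating one Kostant section into the other and matching two Weyl group actions.

### What is new

Fix a maximal compact subgroup $K\subset L$. It is connected, it is maximal compact in $G$, and $\mathfrak l=\mathfrak k\otimes\mathbb C$. Let $A=\bigoplus A^{p,q}$ be the algebra of smooth complex forms on $X$. Our proof rests on the two restriction maps
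$$(\mathbb C[\mathfrak l]\otimes A)^K\ \longleftarrow\ (\mathbb C[\mathfrak g]\otimes A)^K\ \longrightarrow\ \mathbb C[S]\otimes A. \tag{1}$$
With the differential defined in Step 3, the left side computes $H_G^*(X)$ and the right side computes $H^*(Z,\mathcal O_Z)$. Kostant's theorem on invariant polynomials makes both arrows quasi-isomorphisms.

From the earlier proof we keep the Koszul resolution and the vanishing of the off-diagonal Hodge numbers. The Poincaré series count and stages 2–5 are not needed, and we use no lemma of [R] or [HR].

The Dolbeault–Koszul complex of a single vector field is due to Carrell and Lieberman [CL]. The bigrading of the Cartan complex in Step 5 appears in Teleman [T, §7] and Lillywhite [Li]. For a circle action, Carrell, Kaveh and Puppe [CKP] linked these two complexes by evaluating at a generator of the Lie algebra. The new point is to evaluate along the whole Kostant section, using the middle term of (1) to reach non-reductive groups.

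### Classical results used

Besides basic Lie theory, GAGA, and the theorems of Dolbeault and Hodge, we use the following.

* **Kostant** [K]. If $L$ is connected reductive and $(e_{\mathfrak l},h_{\mathfrak l},f_{\mathfrak l})$ is an $\mathfrak{sl}_2$-triple with $e_{\mathfrak l}$ regular, then restriction $\mathbb C[\mathfrak l]^L\to\mathbb C[e_{\mathfrak l}+C_{\mathfrak l}(f_{\mathfrak l})]$ is an isomorphism.
* **Cartan** (see [GS]). For a compact connected group $K$ acting on a compact manifold $X$, the algebra $H_K^*(X)$ is naturally the cohomology of the $K$-equivariant polynomial maps $\alpha:\mathfrak k\to A$, with differential $(d_K\alpha)(\xi)=d(\alpha(\xi))-\iota(\xi_X)\alpha(\xi)$. Here $\iota(\xi_X)$ is contraction with the real vector field generated by $\xi$, and linear functions on $\mathfrak k$ have degree 2.
* **Białynicki-Birula** [BB]. A smooth projective variety on which a torus acts with finitely many fixed points is paved by affine spaces. In particular its cohomology is spanned by classes of subvarieties.

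## 2. Proof of the theorem

Let $T\subset L$ be a maximal torus containing $\tau(\mathbb C^\times)$.

### Step 1. Invariant polynomials

For reductive $G$ the following lemma is standard. For related facts in the general case, compare [HR, §2].

**Lemma.**

*(a) The set $\operatorname{Ad}(G)\mathfrak t$ is dense in $\mathfrak g$.*

*(b) Some element $z$ of the centre of $\mathfrak l$ acts diagonalisably on $\mathfrak n$ with positive eigenvalues.*

*(c) We have $\mathbb C[\mathfrak g]^K=\mathbb C[\mathfrak g]^G$, and the restrictions $\mathbb C[\mathfrak l]^K\leftarrow\mathbb C[\mathfrak g]^K\to\mathbb C[S]$ are isomorphisms.*

*Proof.* Grade $\mathfrak g=\bigoplus\mathfrak g_i$ by the eigenvalues of $\operatorname{ad}h$. The nilpotent operator $\operatorname{ad}e$ has degree 2 and an $r$-dimensional kernel. So it has a homogeneous Jordan basis consisting of $r$ chains, each with at most one vector of degree 0. Since $\mathfrak t\subset\mathfrak g_0$ has dimension $r$, every chain passes through degree 0, and $\mathfrak g_0=\mathfrak t$. It follows that all degrees are even and that $(\operatorname{ad}e)^k:\mathfrak g_{-2k}\to\mathfrak t$ is injective for $k\ge0$.

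(a) The differential of the action map $G\times\mathfrak t\to\mathfrak g$ at $(1,h)$ has image $[\mathfrak g,h]+\mathfrak t=\mathfrak g$.

(b) As $\mathfrak n$ is an ideal, $(\operatorname{ad}e)^k$ embeds $\mathfrak n\cap\mathfrak g_{-2k}$ in $\mathfrak n\cap\mathfrak t=0$ for $k\ge 0$. So $h$ has positive eigenvalues on $\mathfrak n$. Write $h=z+h'$ with $z$ central in $\mathfrak l$ and $h'\in[\mathfrak l,\mathfrak l]$. On an irreducible $L$-summand $U$ of $\mathfrak n$, the element $h'$ has trace zero. Hence $z$ acts on $U$ by the scalar $\operatorname{tr}(h|_U)/\dim U>0$.

(c) A $K$-invariant polynomial on $\mathfrak g$ is killed by $\mathfrak l=\mathfrak k\otimes\mathbb C$, and in particular by $z$. By (b) it does not depend on the $\mathfrak n$-coordinates. So $\mathbb C[\mathfrak g]^K$ is the pullback of $\mathbb C[\mathfrak l]^K=\mathbb C[\mathfrak l]^L$ under the projection $\mathfrak g\to\mathfrak g/\mathfrak n=\mathfrak l$. Such pullbacks are $G$-invariant.

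This projection maps $S$ isomorphically onto $e_{\mathfrak l}+C_{\mathfrak l}(f_{\mathfrak l})$. The cokernel of $\operatorname{ad}e_{\mathfrak l}$ on $\mathfrak l$ is a quotient of the cokernel of $\operatorname{ad}e$ on $\mathfrak g$, so it has dimension at most $r$. Thus $e_{\mathfrak l}$ is regular, and Kostant's theorem applies. ∎

Since $H^*_G(\mathrm{pt})=H_K^*(\mathrm{pt})=\mathbb C[\mathfrak l]^K$, part (c) gives the identification $H^*_G(\mathrm{pt})\cong\mathbb C[\mathfrak g]^G\cong\mathbb C[S]$ of the theorem. (Conventions for it differ by a factor $\lambda^m$ in degree $2m$, with $\lambda$ a nonzero constant. One rescales $\rho$ by the same factor.)

### Step 2. Hodge numbers

Since $\dim Z=\dim S$, a general $v\in S$ has finitely many zeros on $X$. The set of all $v\in\mathfrak g$ with finitely many zeros is $G$-stable, and it is open because $Z_{\mathfrak g}\to\mathfrak g$ is proper. By part (a) of the Lemma it meets $\mathfrak t$. So $X^T$ is finite, and Białynicki-Birula's theorem gives
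$$H^{p,q}:=H^q(X,\Omega_X^p)=0\qquad\text{for }p\ne q. \tag{2}$$

### Step 3. The maps (1) are quasi-isomorphisms

Let $v_j$ be a basis of $\mathfrak g$, with dual coordinates $y_j$. For an affine subspace $W\subset\mathfrak g$, put
$$D(W)=\mathbb C[W]\otimes A,\qquad \iota=\sum_j y_j|_W\otimes\iota(V_{v_j}),\qquad \delta=\bar\partial-\iota .$$
The odd derivations $\bar\partial$ and $\iota$ square to zero, and they anticommute because the $V_{v_j}$ are holomorphic. Placing $\mathbb C[W]\otimes A^{p,q}$ in position $(-p,q)$ makes $D(W)$ a bounded double complex. Its total complex is a differential graded algebra, graded by $q-p$.

The group $K$ acts on the double complexes $D(\mathfrak g)$ and $D(\mathfrak l)$. So (1) is a diagram of double complexes
$$D(\mathfrak l)^K\longleftarrow D(\mathfrak g)^K\longrightarrow D(S),$$
whose arrows are homomorphisms of $\mathbb C[\mathfrak g]^K$-algebras.

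Take $\bar\partial$-cohomology. This commutes with taking $K$-invariants, by averaging. The connected group $G$ acts trivially on $H^{p,q}\subset H^{p+q}(X)$. We therefore get
$$\mathbb C[\mathfrak l]^K\otimes H^{p,q}\longleftarrow\mathbb C[\mathfrak g]^K\otimes H^{p,q}\longrightarrow\mathbb C[S]\otimes H^{p,q}.$$
These maps are isomorphisms by part (c) of the Lemma. Since the double complexes are bounded, the maps (1) also induce isomorphisms on $\delta$-cohomology. By (2), this cohomology vanishes outside degree 0. In degree 0 we have isomorphisms of $\mathbb C[\mathfrak g]^K$-algebras
$$H^0\bigl(D(\mathfrak l)^K\bigr)\xleftarrow{\ \sim\ }H^0\bigl(D(\mathfrak g)^K\bigr)\xrightarrow{\ \sim\ }H^0\bigl(D(S)\bigr). \tag{3}$$

### Step 4. The right end of (3) is $\mathbb C[Z]$

Let $\mathcal K_W=(\operatorname{pr}_X^*\Omega_X^\bullet,-\iota)$ be the Koszul complex on $W\times X$, with $p$-forms in degree $-p$. It is a sheaf of differential graded algebras with an augmentation $\mathcal K_W\to\mathcal O_{Z_W}$.

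Its direct image under the affine morphism $\operatorname{pr}_X$ is $\mathbb C[W]\otimes\Omega_X^\bullet$. Including algebraic forms into smooth forms gives a natural algebra homomorphism
$$\mathbb H^*(W\times X,\mathcal K_W)\longrightarrow H^*(D(W)). \tag{4}$$
It is an isomorphism. Indeed, filter both sides by $p$. On the first pages of the spectral sequences we get $\mathbb C[W]$ tensored with the map $H^q(X,\Omega_X^p)\to H^q(A^{p,\bullet},\bar\partial)$, which is an isomorphism by GAGA and Dolbeault's theorem.

Now take $W=S$. By hypothesis $Z$ has codimension $n$ in the smooth variety $S\times X$, and it is cut out by a section of a bundle of rank $n$. So $\mathcal K_S$ is a resolution of $\mathcal O_Z$, and (4) gives
$$H^*(D(S))\cong H^*(Z,\mathcal O_Z)$$
as $\mathbb C[S]$-algebras. In particular $H^i(Z,\mathcal O_Z)=0$ for $i>0$, by Step 3.

### Step 5. The left end of (3) is $H^*_G(X)$

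We have $H_G^*(X)=H_K^*(X)$, because $G/K$ is contractible. Complex-valued polynomials on $\mathfrak k$ are the same as elements of $\mathbb C[\mathfrak l]$. So the underlying algebra of the Cartan complex is $D(\mathfrak l)^K$.

For $\xi\in\mathfrak k$ we have $\xi_X=V_\xi+\overline{V_\xi}$. Hence
$$d_K=\delta+\delta',\qquad\text{where }(\delta'\alpha)(\xi)=\partial(\alpha(\xi))-\iota(\overline{V_\xi})\,\alpha(\xi)\ \text{ for }\xi\in\mathfrak k .$$
Give a polynomial of degree $k$ with values in $A^{p,q}$ the bidegree $(a,b)=(p+k,\,q+k)$. Then $\delta$ has bidegree $(0,1)$ and $\delta'$ has bidegree $(1,0)$. The Cartan degree is $a+b$, and the degree used in Step 3 is $b-a$.

Filter this first-quadrant double complex by $a$. We obtain a multiplicative spectral sequence converging to $H_K^*(X)$, whose $E_1$-page is the $\delta$-cohomology of $D(\mathfrak l)^K$. By Step 3, $E_1^{a,b}=0$ unless $a=b$. So the spectral sequence degenerates, the odd cohomology vanishes, and the filtration of $H^{2m}_K(X)$ has the single graded piece $E_1^{m,m}$. Thus $H^*_K(X)$ is canonically its own associated graded algebra, and
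$$H_G^*(X)=\bigoplus_m E_1^{m,m}=H^0\bigl(D(\mathfrak l)^K\bigr)$$
as $\mathbb C[\mathfrak l]^K$-algebras. Concretely, a class of degree $2m$ has a representative $\alpha^{m,m}+\alpha^{m+1,m-1}+\cdots$, and it is sent to the $\delta$-class of $\alpha^{m,m}$.

Combining this with (3) and Step 4, we obtain an isomorphism of $\mathbb C[S]$-algebras
$$\rho:H_G^*(X)\xrightarrow{\ \sim\ }\mathbb C[Z].$$

### Step 6. Grading and naturality

By construction, $\rho(c)$ is the restriction to $Z$ of a function $\tilde\rho(c)$ on $Z_{\mathfrak g}$, where
$$\tilde\rho:\ H_G^*(X)\cong H^0\bigl(D(\mathfrak g)^K\bigr)=M^K\longrightarrow\mathbb C[Z_{\mathfrak g}],\qquad M=\mathbb H^0(\mathfrak g\times X,\mathcal K_{\mathfrak g}).$$

*The function $\tilde\rho(c)$ is $G$-invariant.* The complex $\mathcal K_{\mathfrak g}$ is $G$-equivariant, so $M$ is a rational $G$-module. By (2), filtering by $p$ gives a finite $G$-stable filtration of $M$ with quotients $\mathbb C[\mathfrak g]\otimes H^{p,p}$. By part (b) of the Lemma, $z$ has no positive eigenvalue on $\mathbb C[\mathfrak g]=\operatorname{Sym}\mathfrak g^*$, and hence none on $M$.

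Let $u\in M^K$, so that $\mathfrak l u=0$. If $y\in\mathfrak n$ satisfies $[z,y]=\mu y$ with $\mu>0$, then $z(yu)=\mu\,yu$, which forces $yu=0$. Such $y$ span $\mathfrak n$, so $\mathfrak gu=0$. Thus $M^K=M^G$.

*Grading.* Give a polynomial of degree $k$ with values in $(p,q)$-forms the weight $k+p$. This weight is preserved by $\delta$, by restriction from $\mathfrak g$ to $\mathfrak l$, by (4) for $W=\mathfrak g$, and by the augmentation of $\mathcal K_{\mathfrak g}$. By Step 5, a class $c\in H^{2m}_G(X)$ has weight $m$. So $\tilde\rho(c)$ is homogeneous of degree $m$ in $v$. Together with invariance, this gives
$$\tilde\rho(c)\bigl(t^{-2}\operatorname{Ad}_{\tau(t)}v,\ \tau(t)x\bigr)=t^{-2m}\,\tilde\rho(c)(v,x)$$
as an identity of regular functions. Hence $\rho(c)$ has degree $2m$.

*Naturality.* Let $(G',X')$ also satisfy the hypotheses of the theorem. Let $\psi:G'\to G$ be any homomorphism, and let $f:X'\to X$ be a $\psi$-equivariant morphism. Then $d\psi\times f$ maps $Z'_{\mathfrak g'}$ to $Z_{\mathfrak g}$. We claim that
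$$\tilde\rho\,'\bigl((\psi,f)^*c\bigr)=(d\psi\times f)^*\tilde\rho(c)\qquad\text{for all }c\in H_G^*(X). \tag{5}$$

Replacing $(\psi,f)$ by $(g\psi g^{-1},gf)$, for $g\in G$, changes neither side. For the left side this holds because inner automorphisms act trivially on equivariant cohomology. For the right side it holds because $\tilde\rho(c)$ is $G$-invariant.

Every compact subgroup of $G$ is conjugate into $K$, so we may assume that $\psi(K')\subset K$, and hence $d\psi(\mathfrak l')\subset\mathfrak l$. Pullback of polynomials and forms along $d\psi\times f$ then maps the Cartan double complex, $D(\mathfrak g)^K$ and $\mathcal K_{\mathfrak g}$ to their primed counterparts. It commutes with the restriction to the Levi subalgebra, with (4), and with the augmentation. These are the maps defining $\tilde\rho$, so (5) follows.

Restricting (5) to $Z'$ gives the naturality of $\rho$. Explicitly, when $d\psi(S')\subset S$, for example when $\psi$ is the identity, it reads
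$$\rho'\circ(\psi,f)^*=(d\psi\times f)^*\circ\rho .$$
By invariance, the same holds if the map $Z'\to Z$ is defined by first conjugating $d\psi(S')$ into $S$, as for a Borel subgroup. This completes the proof. ∎

## 3. Two remarks

**The isomorphism is the same as in [R].** The construction of $\tilde\rho$ and formula (5) apply to $(T,\{x\})\to(G,X)$ for any $x\in X^T$. With invariance, they give
$$\tilde\rho(c)(\operatorname{Ad}_gw,\ gx)=c|_x(w)\qquad(g\in G,\ w\in\mathfrak t),$$
where $c|_x\in H_T^*(\mathrm{pt})=\mathbb C[\mathfrak t]$. Rychlewicz's map takes the same values at the points of $Z$ of this form. His injectivity argument shows that these values determine a function on $Z$, so the two maps agree.

**A version without the dimension hypothesis.** The assumption $\dim Z=\dim S$ was used only to obtain (2) and to replace $\mathcal K_S$ by $\mathcal O_Z$. So the proof also shows the following. If a principally paired group $G$ acts on a smooth projective variety $X$ with $H^q(X,\Omega_X^p)=0$ for $p\neq q$, then
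$$H^*_G(X)\cong\mathbb H^0(\mathfrak g\times X,\mathcal K_{\mathfrak g})^G\cong\mathbb H^0(S\times X,\mathcal K_S)$$
as $\mathbb C[S]$-algebras, and $\mathbb H^i(S\times X,\mathcal K_S)=0$ for $i\ne0$. In other words, $H_G^*(X)$ is the ring of functions on the derived zero scheme, whatever the dimension of $Z$.
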